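\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\sxc}{sxc}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\COR}{COR}
\DeclareMathOperator{\eq}{eq}

\title{Extension Complexity, MSO Logic, and Treewidth:\\ Tight Bounds on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
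Let $P_\varphi(G)$ be the convex hull of the satisfying assignments of an MSO formula $\varphi$ on a graph $G$ of size $n$ and treewidth $\tau$. Kolman, Kouteck\'y and Tiwary proved that its extension complexity is at most $f(|\varphi|,\tau)\cdot n$. We prove the optimal converse. There is one MSO$_2$ formula such that, on \emph{every} graph, all extended formulations of $P_\varphi(G)$, linear or semidefinite, have size $2^{\Omega(\tau)}$. No superexponential function of $\tau$ has this property. It follows that the upper bound cannot be extended, even with polynomial size, to any class of graphs whose treewidth is not $O(\log n)$, and this threshold is sharp.

Furthermore, when the logic may test parity and the edges are oriented, we make the two bounds meet. We give a simple formula whose polytope has extension complexity $2^{\Theta(\tau+\log n)}$ on every graph.
\end{abstract}

\noindent\textbf{Keywords:} Extension Complexity, Treewidth, MSO Logic, Semidefinite Lifts

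\section{Introduction}

Courcelle's theorem~\cite{Courcelle} says that properties definable in monadic second-order logic (MSO) are decidable in linear time on graphs of bounded treewidth. Its polyhedral counterpart is due to Kolman, Kouteck\'y and Tiwary~\cite{KKT}: the convex hull $P_\varphi(G)$ of the satisfying assignments of a formula $\varphi$ has an extended formulation with $f(|\varphi|,\tau)\cdot n$ inequalities, where $n$ is the size of $G$ and $\tau$ is its treewidth.

The dependence on $n$ cannot be improved. In this paper we ask whether the dependence on treewidth is unavoidable. Some graphs of large treewidth are known to be hard. But a particular graph might have other structure that makes all of its MSO polytopes much smaller than $2^{\tau}$. We show that this never happens.

\subsection{Our Contribution}

We prove two theorems. The first (Theorem~\ref{thm:main}) gives, for every constant $C$, an MSO$_2$ formula $\varphi$ such that every linear or semidefinite extended formulation of $P_\varphi(G)$ has size at least $C^{\tau}$, for every graph $G$ of treewidth $\tau\ge6$. Expanders show that no faster growth is possible. Thus the functions of treewidth that can be forced on all graphs are exactly those of at most exponential growth.

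The second (Theorem~\ref{thm:parity}) closes the gap between upper and lower bounds for one formula $\psi$, which uses a parity test and an orientation of the edges. For every graph,
\[
\max\{n,\;2^{\Omega(\tau)}\}\ \le\ \xc(P_\psi(G))\ \le\ 2^{O(\tau)}\cdot n .
\]
So for this formula, dynamic programming over a tree decomposition gives a formulation that is optimal up to a polynomial on each individual graph.

The usual way to prove a lower bound on all graphs is to embed a hard instance, as a grid minor or along disjoint paths. Grid minors cost a polynomial loss in the exponent, and routing costs at least a logarithmic one. We avoid both. In the first proof, the formula uses disjoint paths only to compare the sizes of sets. This lets it do arithmetic and define an expander that need not be a minor of $G$. In the second proof, Fourier analysis turns a small formulation into a random small separation of $G$, and nothing is routed.

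\subsection{Applications}

If all MSO$_2$ polytopes have semidefinite formulations of polynomial size on a class of graphs, then the class has treewidth $O(\log n)$. This needs no closure property of the class and no complexity assumption, and the logarithm is best possible. We also verify a conjecture of Aboulker et al.~\cite{AFHMS} on correlation polytopes for blow-ups of arbitrary graphs of bounded degree. The full conjecture remains open.

\subsection{Organization}

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} collects the background. Section~\ref{sec:expander} constructs a hard polytope on an expander. Sections~\ref{sec:main} and~\ref{sec:parity} prove the two theorems; the latter depends only on Section~\ref{sec:prelim}. Section~\ref{sec:ext} derives the applications and states what we do not prove.

\section{Related Work}\label{sec:related}

\subsection{MSO Logic vs.\ Treewidth}

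Frick and Grohe~\cite{FG} showed that, under standard assumptions, the dependence on the formula in Courcelle's theorem is not elementary. Kreutzer and Tazari~\cite{KT} proved a converse to that theorem. Under a complexity assumption, MSO$_2$ model checking is intractable on subgraph-closed classes whose treewidth exceeds, in a strong sense, a fixed power of $\log n$. Makowsky and Mari\~no~\cite{MM} gave a tractable class of logarithmic treewidth. In the polyhedral setting, our results remove the gap between these two growth rates.

\subsection{Extended Formulations}

Faenza, Mu\~noz and Pokutta~\cite{FMP} showed that there exist $0/1$ sets whose linear and semidefinite extension complexity is exponential in the treewidth of their constraint graph. There the graph is chosen together with the set. The work closest to ours is that of Aboulker, Fiorini, Huynh, Macchia and Seif~\cite{AFHMS}. They conjectured that the correlation polytope of every graph has extension complexity $2^{\Theta(\tau+\log n)}$, and proved this for proper minor-closed classes. For arbitrary graphs they obtained $2^{\Omega(\tau^{\delta}+\log n)}$ with a constant $\delta<1$.

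G\"o\"os, Jain and Watson~\cite{GJW} proved a bound $2^{\Omega(k)}$ for polytopes built from Tseitin contradictions on graphs in which $k$ pairs of terminals can always be routed. On expanders of bounded degree this gives $2^{\Omega(\tau/\log\tau)}$. Section~\ref{sec:parity} uses their inequalities and their idea of conditioning on ``windows''. It also uses the Hellinger distance in the manner of Bar-Yossef et al.~\cite{BJKS}, and a count of intersecting pairs in the spirit of Rothvo\ss~\cite{Rothvoss}. The new step is the Fourier argument that replaces routing.

Lee, Raghavendra and Steurer~\cite{LRS} introduced the transfer of sum-of-squares lower bounds to semidefinite formulations. A recent preprint of OpenAI~\cite{OpenAI} proves an exponential bound for the matching polytope by smoothing a factorization one coordinate at a time, while controlling the Frobenius norm of a weighted Gram matrix. Kothari and Lin~\cite{KL} prove exponential bounds for semidefinite relaxations of constraint satisfaction problems. Section~\ref{sec:expander} is a short, self-contained version of the method of~\cite{OpenAI}, and we do not claim its conclusion as new. The method loses a factor exponential in the number of variables. Applied directly, it therefore says nothing about a graph whose treewidth is much smaller than its size.

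\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and Extension Complexity}

The \emph{extension complexity} $\xc(P)$ is the least number of facets of a polytope that has $P$ as an affine image. The \emph{semidefinite extension complexity} $\sxc(P)$ is the least $r$ such that $P$ is an affine image of an affine slice of the cone of real positive semidefinite (PSD) matrices of order $r$. For polytopes of positive dimension, $\sxc(P)\le\xc(P)$ and $\dim P\le\xc(P)$. Neither complexity increases when we pass to a face or to an affine image. We use two standard results.

\begin{proposition}[Factorization~\cite{Yannakakis,FMPTW,GPT}]\label{prop:fact}
Consider finitely many points $y$ of a polytope $P$ and finitely many affine functions $g$ that are nonnegative on $P$. If $\xc(P)<r$, there are nonnegative vectors $p(y),q(g)\in\RR^r$ with $g(y)=p(y)^\intercal q(g)$. If $\sxc(P)<r$, there are PSD matrices $A(y),B(g)$ of order $r$ with $g(y)=\tr(A(y)B(g))$.
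\end{proposition}

\begin{proposition}[Unions~\cite{Balas} and gluing~\cite{Margot,KKT}]\label{prop:glue}
The convex hull of $N$ points has extension complexity at most $N$. The convex hull of polytopes $P_1,\dots,P_N$ has extension complexity at most $\sum_i(\xc(P_i)+1)$. Suppose that $0/1$ polytopes $P$ and $Q$ have designated blocks of coordinates of the same length, in which every vertex has at most one $1$. Then the convex hull of the pairs of vertices that agree on these blocks has extension complexity at most $\xc(P)+\xc(Q)$.
\end{proposition}

\subsection{Graphs, Treewidth and Linked Sets}

The \emph{size} of a graph $G=(V,E)$ is $n=|V|+|E|$. For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. The function $|N(\cdot)|$ is submodular.

A \emph{bramble} is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge. A graph of treewidth $\tau$ has a bramble such that no set of at most $\tau$ vertices meets all its members~\cite{ST}.

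Call $K\subseteq V$ \emph{linked} if, for every $Z\subseteq V$ with $|Z|<|K|$, some component of $G-Z$ contains all but at most $|Z|$ vertices of $K$. If $A,B\subseteq K$ have the same size and $|Z|<|A|$, this component meets both $A$ and $B$. By Menger's theorem, $A$ and $B$ are then joined by $|A|$ vertex-disjoint paths.

The following lemma combines known arguments; see~\cite{BBR} for the path and~\cite{KK} for a directed version.

\begin{lemma}\label{lem:linked}
Every graph of treewidth $\tau$ has a linked set of size $\lfloor\tau/2\rfloor+1$ that is contained in a path.
\end{lemma}

\begin{proof}
Fix a bramble as above. Consider the paths that meet some member $B$ in exactly one vertex $v$, which is an end of the path. Let $P$ be such a path that meets the most members. If $P$ missed a member $B'$, we could extend it by a shortest path from $v$ to $B'$ inside $B\cup B'$, contradicting its choice. So $P$ meets every member.

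For $|Z|\le\tau$, the members that avoid $Z$ all lie in one component $\beta(Z)$ of $G-Z$. Enlarging $Z$ shrinks $\beta(Z)$. If $S$ contains a member and $|N(S)|\le\tau$, then $\beta(N(S))\subseteq S$. Call a set $K$ of at most $\tau+1$ vertices \emph{free} if $\beta(Z)$ meets $K$ whenever $|Z|<|K|$. The empty set is free.

Let $K\subseteq V(P)$ be free with $2|K|\le\tau$. Among the sets $Z$ with $|Z|\le|K|$ and $\beta(Z)\cap K=\emptyset$, such as $Z=K$, choose one with $S=\beta(Z)$ minimal. Pick $v\in S\cap V(P)$. We claim that $K\cup\{v\}$ is free. Otherwise some $S'=\beta(Z')$ with $|Z'|\le|K|$ avoids $K\cup\{v\}$. The set $S\cap S'$ contains $\beta(Z\cup Z')$ and hence a member, and
\[
|N(S\cup S')|+|N(S\cap S')|\le|N(S)|+|N(S')|\le2|K| .
\]
Since $S\cup S'$ avoids the free set $K$, the first term is at least $|K|$. So the second is at most $|K|$. But $\beta(N(S\cap S'))\subseteq S\setminus\{v\}$, contradicting the minimality of $S$.

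Thus $P$ contains a free set $K$ of size $\lfloor\tau/2\rfloor+1$. Suppose $|Z|<|K|$ and $\beta(Z)$ misses more than $|Z|$ vertices of $K$. Then $Z'=Z\cup(K\cap\beta(Z))$ is smaller than $K$ and $\beta(Z')$ avoids $K$, which is impossible. So $K$ is linked.
\end{proof}

\subsection{Monadic Second Order Logic}

We follow~\cite{KKT}. In MSO$_2$, a graph is a structure with universe $V\cup E$ and an incidence relation, and quantifiers range over elements and sets of elements. For a formula $\varphi$ with $m$ free set variables, $P_\varphi(G)\subseteq\RR^{mn}$ is the convex hull of the characteristic vectors of its satisfying assignments. Fixing the values of some free variables defines a face of $P_\varphi(G)$.

\begin{theorem}[Kolman, Kouteck\'y and Tiwary~\cite{KKT}]\label{thm:kkt}
There is a computable function $f$ such that $\xc(P_\varphi(G))\le f(|\varphi|,\tw(G))\cdot n$ for all MSO$_2$ formulas $\varphi$ and all graphs $G$.
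\end{theorem}

An \emph{oriented graph} has a tail $e^-$ and a head $e^+$ for each edge $e$, given by two incidence relations. Its treewidth is that of the underlying graph. \emph{MSO$_2$ with parity} adds the atomic formula ``$|X|$ is even''. It is a fragment of the counting logic used by Courcelle~\cite{Courcelle}.

\section{A Hard Polytope on an Expander}\label{sec:expander}

Expectations in this section are uniform, $\|\cdot\|$ is the Frobenius norm, and $b$ is a positive integer. For $z\in\{\pm1\}^N$ and $S\subseteq[N]$, write $\chi_S(z)=\prod_{i\in S}z_i$.

\subsection{Smoothing by Square Roots}

For $z\in\{\pm1\}$ put $u(z)=(1,\,b^{-1/4}z)^\intercal$. The next lemma plays the role of the orthogonal splitting step in~\cite{OpenAI}.

\begin{lemma}\label{lem:sqrt}
Let $A(x)$, $x\in\{\pm1\}^b$, be PSD matrices of order $r$. There are PSD matrices $M_1,\dots,M_b$ of order $2r$ such that, for all $l\in[b]$ and $z\in\{\pm1\}$,
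\[
(u(z)\otimes I)^\intercal M_l\,(u(z)\otimes I)=\E[A(x)\mid x_l=z],
\qquad\text{and}\qquad
\E_l\|M_l\|^2\le\E_x\|A(x)\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\bar A=\E A(x)$ and $\Delta_l=\E[x_lA(x)]$. The two conditional expectations are the PSD matrices $\bar A\pm\Delta_l$. Write their PSD square roots as $X\pm Y$. Then $X$ is PSD, $\bar A=X^2+Y^2$ and $\Delta_l=XY+YX$. Define
\[
M_l=\begin{pmatrix}X&b^{1/4}Y\end{pmatrix}^\intercal\begin{pmatrix}X&b^{1/4}Y\end{pmatrix}.
\]
The required identity holds because both sides equal $(X+zY)^2$.

In an orthonormal eigenbasis of $Y$ we have $X_{ii}\ge|Y_{ii}|$, since $X\pm Y$ are PSD. Hence $\tr(X^2Y^2)\ge\sum_iX_{ii}^2Y_{ii}^2\ge\tr(Y^4)$. Since $X$ and $YXY$ are PSD, we also have
\[
\|\Delta_l\|^2=2\tr(X^2Y^2)+2\tr(XYXY)\ge2\tr(X^2Y^2).
\]
Therefore
\[
\|M_l\|^2=\|X^2+\sqrt b\,Y^2\|^2
=\|\bar A\|^2+2(\sqrt b-1)\tr(X^2Y^2)+(b-1)\tr(Y^4)
\le\|\bar A\|^2+b\|\Delta_l\|^2 .
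\]
Average over $l$ and use Bessel's inequality $\|\bar A\|^2+\sum_l\|\Delta_l\|^2\le\E\|A(x)\|^2$.
\end{proof}

For $x\in\{\pm1\}^{N\times b}$ and $l\in[b]^N$, let $x_l=(x_{1,l_1},\dots,x_{N,l_N})$.

\begin{lemma}\label{lem:lift}
Let $g:\{\pm1\}^N\to[0,1]$. Suppose that a linear functional $L$ satisfies $L(g)=-\eta<0$, $|L(\chi_S)|\le1$ for all $S$, and $L(p^2)\ge0$ for all polynomials $p$ of degree at most $d$. If PSD matrices of order $r$ satisfy $\tr(A(x)B(l))=g(x_l)$ for all $x$ and $l$, then
\[
r\ge\eta\,b^{d/4}\,2^{-N}.
\]
\end{lemma}

\begin{proof}
Let $\bar B=\E B(l)$. Restrict to the range of $\bar B$, and replace $A$ by $\bar B^{1/2}A\bar B^{1/2}$ and $B$ by $\bar B^{-1/2}B\bar B^{-1/2}$. We may thus assume that $\E B(l)=I$. Then $\|A(x)\|\le\tr A(x)=\E_l\,g(x_l)\le1$.

Apply Lemma~\ref{lem:sqrt} to the rows of $x$ in turn. Before step $j$ we have a PSD matrix that depends on $l_1,\dots,l_{j-1}$ and on the rows $j,\dots,N$. We apply the lemma to its dependence on row $j$, with the other arguments fixed. No step increases the mean squared norm. We end with PSD matrices $M(l)$, made of blocks $M(l)_{S,T}$ indexed by $S,T\subseteq[N]$, such that $\E_l\|M(l)\|^2\le1$ and
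\[
\E[A(x)\mid x_l=z]=\sum_{S,T}b^{-(|S|+|T|)/4}\chi_S(z)\chi_T(z)\,M(l)_{S,T}.
\]

By Cauchy--Schwarz, $\E_l(\|M(l)\|\tr B(l))^{1/2}\le\sqrt r$. Fix $l$ with $\|M(l)\|\tr B(l)\le r$ and put $W_{S,T}=\tr(M(l)_{S,T}B(l))$. The matrix $W$ is PSD, $\|W\|\le\|M(l)\|\|B(l)\|\le r$, and
\[
g=\sum_{S,T}b^{-(|S|+|T|)/4}\,W_{S,T}\,\chi_S\chi_T .
\]
The terms with $|S|,|T|\le d$ form a sum of squares of polynomials of degree at most $d$, on which $L$ is nonnegative. The other terms contribute at most $b^{-d/4}\sum_{S,T}|W_{S,T}|\le b^{-d/4}2^Nr$ in absolute value. So $\eta\le b^{-d/4}2^Nr$.
\end{proof}

\subsection{The Polytope}

Let $q\ge2$ and $k=q^2$. Consider the following permutations of $\ZZ_q^2$:
\begin{align*}
\pi_1(u,v)&=(u+v,v),&\pi_2(u,v)&=(u+v+1,v),\\
\pi_3(u,v)&=(u,u+v),&\pi_4(u,v)&=(u,u+v+1).
\end{align*}
Form the multigraph on $\ZZ_q^2$ with $4k$ edges $(w,j)$, where $(w,j)$ joins $w$ to $\pi_j(w)$. Let $\delta(U)$ be the set of edges with exactly one end in $U$. By Gabber and Galil~\cite{GG}, there is an absolute constant $\varepsilon>0$ with $|\delta(U)|\ge\varepsilon|U|$ whenever $|U|\le k/2$.

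List the edges at $w$ as $e_j(w)=(w,j)$ and $e_{4+j}(w)=(\pi_j^{-1}(w),j)$ for $j\in[4]$; a loop is listed twice. Give each edge $e$ signs $x_{e,1},\dots,x_{e,b}\in\{\pm1\}$, and put
\[
y_{w,\alpha}(x)=\frac12\Bigl(1-\prod_{i=1}^8x_{e_i(w),\alpha_i}\Bigr)
\qquad(w\in\ZZ_q^2,\ \alpha\in[b]^8).
\]
Let $Q_{q,b}$ be the convex hull of the $0/1$ vectors $y(x)$.

\begin{lemma}\label{lem:hard}
For every $D\ge1$ there is $b$ such that $\sxc(Q_{q,b})\ge D^{q^2}$ for all $q\ge2$.
\end{lemma}

\begin{proof}
Let $\kappa_w=-1$ for $w=(0,0)$, and $\kappa_w=1$ otherwise. For signs $z$ on the edges, put
\[
g(z)=\frac1k\Bigl(\sum_w\frac{1-\kappa_w\chi_{\delta(\{w\})}(z)}2-1\Bigr).
\]
The product of the $k$ signs $\kappa_w\chi_{\delta(\{w\})}(z)$ is $-1$, so $0\le g\le1$. For each $l$, the value $g(x_l)$ is an affine function of $y(x)$.

We use Grigoriev's functional~\cite{Grigoriev}. Set $L(\chi_S)=\prod_{w\in U}\kappa_w$ if $S=\delta(U)$ with $|U|<k/3$, and $L(\chi_S)=0$ if there is no such $U$. The set $U$ is unique because the multigraph is connected. Clearly $L(g)=-1/k$.

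Put $d=\varepsilon k/7$. Call edge sets $S,T$ of size at most $d$ equivalent if $S\sd T$ is a cut. The smaller side $U_{S,T}$ of this cut has at most $2d/\varepsilon<k/3$ vertices. For $S,T,S_0$ in one class, the set $U_{S,T}\sd U_{S,S_0}\sd U_{T,S_0}$ has an empty cut and fewer than $k$ vertices, so it is empty. Hence $L(\chi_S\chi_T)=L(\chi_S\chi_{S_0})L(\chi_T\chi_{S_0})$. For inequivalent $S,T$ we have $L(\chi_S\chi_T)=0$. So the matrix $(L(\chi_S\chi_T))_{|S|,|T|\le d}$ is block diagonal with PSD blocks of rank one, and $L(p^2)\ge0$ in degree at most $d$.

Proposition~\ref{prop:fact} and Lemma~\ref{lem:lift} give $\sxc(Q_{q,b})+1\ge k^{-1}b^{\varepsilon k/28}2^{-4k}$. If $b^{\varepsilon/28}\ge64D$, this is at least $(4D)^k/k\ge D^k+1$.
\end{proof}

\section{Extension Complexity of $P_\varphi(G)$ on Every Graph}\label{sec:main}

\begin{theorem}[Optimal converse]\label{thm:main}
For every $C\ge2$ there is an MSO$_2$ formula $\varphi$ such that every graph $G$ of treewidth $\tau\ge6$ satisfies
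\[
\xc(P_\varphi(G))\ \ge\ \sxc(P_\varphi(G))\ \ge\ C^{\tau}.
\]
Conversely, for every MSO$_2$ formula $\varphi$ there are graphs of arbitrarily large treewidth $\tau$ with $\xc(P_\varphi(G))\le2^{O(\tau)}$.
\end{theorem}

\begin{proof}
For the second statement, note that $P_\varphi(G)$ has at most $2^{mn}$ vertices, and that expanders of bounded degree have $n=O(\tau)$~\cite{GM}.

For the first, take $b$ from Lemma~\ref{lem:hard} with $D=C^5$. The formula has free variables $S,F,K,R$ and $Y_\alpha$ for $\alpha\in[b]^8$. We first choose values of $S,F,K,R$ in a given graph $G$. We then build the formula, independently of $G$, so that the face with these values projects onto $Q_{q,b}$.

Take the linked set and the path from Lemma~\ref{lem:linked}. Let $F$ be the edge set of the path, and let $S$ consist of one of its ends. Put
\[
q=\Bigl\lfloor\sqrt{\lfloor\tau/2\rfloor+1}\Bigr\rfloor\ge2,
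\qquad\text{so that}\qquad q^2\ge\tfrac49(q+1)^2\ge\tau/5 .
\]
Let $K=\{w_0,\dots,w_{q^2-1}\}$ consist of $q^2$ vertices of the linked set, numbered along the path starting from $S$. Let $R=\{w_0,w_q,\dots,w_{q(q-1)}\}$. We identify $w_{qu+v}$ with $(u,v)\in\ZZ_q^2$ for $0\le u,v<q$.

\paragraph{Order.}
Write $w\preceq w'$ if every vertex set that contains $S\cup\{w'\}$ and is connected by edges of $F$ also contains $w$. This is an MSO$_2$ formula, and on $K$ it defines the order along the path.

\paragraph{Equal sizes.}
Let $\eq(A,B)$ say that there is an edge set $M$ with the following property: every component of $(V,M)$ that meets $A\sd B$ contains exactly one vertex of $A\setminus B$ and exactly one of $B\setminus A$. This is an MSO$_2$ formula, and it implies $|A|=|B|$. Conversely, let $A,B\subseteq K$ have the same size. By linkedness, $|A\setminus B|$ disjoint paths join $A\setminus B$ to $B\setminus A$, and their edges form a suitable $M$. So on subsets of $K$ the formula expresses $|A|=|B|$.

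\paragraph{Addition.}
Consider an equation $|A_1|+|A_2|+|A_3|=|B_1|+|B_2|$ between subsets of $K$, in which both sides are at most $q^2$. It holds if and only if there are pairwise disjoint sets $A_i'\subseteq K$ and disjoint sets $B_i'\subseteq K$ satisfying $\eq(A_i,A_i')$, $\eq(B_i,B_i')$ and $\eq(\bigcup_iA_i',\bigcup_iB_i')$. So such equations are expressible too.

\paragraph{The expander.}
For $w=(u,v)$, the definable sets
\[
\{r\in R: r\preceq w,\ r\ne\min R\}
\quad\text{and}\quad
\{w'\in K: w'\preceq w,\ \text{no $r\in R$ has }w'\preceq r\preceq w\}
\]
have sizes $u$ and $v$, and $|R|=q$. For $c\in\{0,1\}$ and $0\le u,v,u'<q$, the congruence $u'\equiv u+v+c\pmod q$ says that $u+v+c$ equals $u'$ or $u'+q$. All these sums are at most $2q-1\le q^2$. Hence each relation $\pi_j(w)=w'$ on $K$ is defined by an MSO$_2$ formula with parameters $S,F,K,R$ that does not depend on $G$ or $q$.

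\paragraph{The formula.}
Let $\varphi$ say that all $Y_\alpha$ are subsets of $K$, and that there are sets $X_{j,a}\subseteq K$, for $j\in[4]$ and $a\in[b]$, with the following property. Whenever $w,w^1,\dots,w^4\in K$ satisfy $\pi_j(w^j)=w$ for all $j$, and for each $\alpha$, we have $w\in Y_\alpha$ exactly when an odd number of the eight statements
\[
w\in X_{j,\alpha_j},\qquad w^j\in X_{j,\alpha_{4+j}}\qquad(j\in[4])
\]
are true. This last condition is a fixed Boolean combination of atomic formulas.

Read $w\in X_{j,a}$ as $x_{(w,j),a}=-1$. With $S,F,K,R$ fixed as above, the satisfying values of $(Y_\alpha)_\alpha$ are precisely the vectors $y(x)$. So a face of $P_\varphi(G)$ projects onto $Q_{q,b}$, and $\sxc(P_\varphi(G))\ge C^{5q^2}\ge C^\tau$.
\end{proof}

\section{Matching Bounds for a Formula with Parity}\label{sec:parity}

Let $G=(V,E)$ be an oriented graph. We identify edge sets with vectors in $\FF_2^E$ and write $|t|$ for the weight of a vector $t$. Let $\EE$ be the space of vectors of even weight, and let $\EE_v$ be the subspace of those supported on edges incident with $v$. Choose $x_v^0,x_v^1\in\EE_v$ for every vertex $v$, and put
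\[
y_e^{ij}(x)=\bigl(x^i_{e^-}(e)+x^j_{e^+}(e)\bigr)\bmod2\qquad(e\in E,\ i,j\in\{0,1\}).
\]
Let $\Pi(G)$ be the convex hull of the $0/1$ vectors $y(x)$.

These vectors are definable in MSO$_2$ with parity. The formula guesses four edge sets, which record the values of $x^0$ and $x^1$ at tails and at heads, and checks two parities at each vertex. Let $\psi$ be this formula with one additional, unconstrained free variable. Up to zero coordinates, $P_\psi(G)=\Pi(G)\times[0,1]^n$.

\begin{theorem}[Extension complexity of $P_\psi(G)$]\label{thm:parity}
There is a constant $C_0$ such that every oriented graph $G$ of size $n$ and treewidth $\tau$ satisfies
\[
\max\bigl\{n,\ e^{(\tau-12)/1600}-1\bigr\}\ \le\ \xc(P_\psi(G))\ \le\ C_0^{\tau+1}\,n .
\]
In particular, $\xc(P_\psi(G))=2^{\Theta(\tau+\log n)}$.
\end{theorem}

\subsection{The Upper Bound}

Take a nice tree decomposition of width $\tau$ with empty root and leaf bags. Insert, for each edge, one node that processes this edge and whose bag contains both its ends. The tree has $O((\tau+1)n)$ nodes.

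The \emph{state} of a node records, for each $v$ in its bag, the parities of $x_v^0$ and $x_v^1$ on the edges processed in its subtree. A \emph{transition} lists compatible states of a node and its children. At the node of an edge it also lists the four bits chosen on that edge. A vertex may be forgotten only if both its parities are zero. Each node has $2^{O(\tau+1)}$ transitions.

Encode states by unit vectors and record the values $y_e^{ij}$ in the transitions for $e$. Take the convex hull of the transitions at each node, and glue these polytopes along the tree as in~\cite{KKT}. The result projects onto $\Pi(G)$, and Proposition~\ref{prop:glue} bounds its extension complexity by $2^{O(\tau+1)}n$. The cube adds $2n$ inequalities.

\subsection{The Lower Bound}

The bound $n$ follows from the dimension, and it suffices when $\tau<16$. Let $\tau\ge16$ and $r=\xc(\Pi(G))+1$. We show that $\ln r\ge(\tau-12)/1600$. Take $K$ from Lemma~\ref{lem:linked}. By projecting to the component that contains $K$, we may assume that $G$ is connected. Then $\sum_v\EE_v=\EE$.

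\paragraph{Terminals.}
Choose one incident edge for each vertex of $K$, and let $\TT$ be the set of chosen edges. Then $k=|\TT|\ge|K|/2>\tau/4$, so $k\ge5$. For $U\subseteq E$, let $\partial U$ be the set of vertices incident both with an edge in $U$ and with an edge outside $U$. We have
\begin{equation}\label{eq:cut}
\min\{|\TT\cap U|,\,|\TT\setminus U|\}\le|\partial U| .
\end{equation}
This is trivial if $|\partial U|\ge|K|$. Otherwise a component of $G-\partial U$ contains all but at most $|\partial U|$ vertices of $K$, and all edges with an end in this component lie on the same side of $U$.

\paragraph{Inequalities.}
For $l\in\{0,1\}^V$ put $s(x,l)=\sum_vx_v^{l_v}\in\EE$. Its entry at $e$ is $y_e^{ij}(x)$ with $i=l_{e^-}$ and $j=l_{e^+}$. If $c\in\FF_2^E$ has odd weight, then $|s(x,l)+c|-1$ is nonnegative, and it is an affine function of $y(x)$. Proposition~\ref{prop:fact} gives nonnegative functions $p_i,q_i$ with
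\begin{equation}\label{eq:slack}
\sum_{i=1}^rp_i(x)\,q_i(l,c)=|s(x,l)+c|-1 .
\end{equation}

\paragraph{Windows.}
Choose the triples $\xi_v=(x_v^0,x_v^1,l_v)$ independently and uniformly, and toss independent fair coins $\theta_v$. Define the \emph{window} $\omega_v=(\sigma_v,t_v)$ by
\[
\begin{array}{lll}
\sigma_v=(0,\,l_v),&t_v=x_v^{l_v}&\text{if }\theta_v=0,\\[2pt]
\sigma_v=(1,\,x_v^0+x_v^1),\quad&t_v=x_v^0\quad&\text{if }\theta_v=1.
\end{array}
\]
So the window hides only the unused vector $x_v^{1-l_v}$ in the first case, and only $l_v$ in the second. Put $\sigma=(\sigma_v)_v$ and $t=\sum_vt_v$. The vector $t$ is uniform on $\EE$ and independent of $\sigma$, and
\[
s(x,l)=t+\rho(\sigma,l),\qquad\text{where}\quad\rho(\sigma,l)=\sum_{v:\,\theta_v=1}l_v\,(x_v^0+x_v^1).
\]
Given $(\sigma,t)$, the variables $x$ and $l$ are independent, and the law of $l$ depends only on $\sigma$. Define
\[
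\bar p_i(\sigma,t)=\E[p_i(x)\mid\sigma,t],\qquad
\bar q_i(\sigma,c)=\E[q_i(l,c+\rho(\sigma,l))\mid\sigma].
\]
Averaging~\eqref{eq:slack} shows that, for all $\sigma$, all even $t$ and all odd $c$,
\begin{equation}\label{eq:window}
\sum_i\bar p_i(\sigma,t)\,\bar q_i(\sigma,c)=|t+c|-1 .
\end{equation}

Let $T$ be a set of three edges. Given all the variables above, draw an index $\iota\in[r]$ that equals $i$ with probability $\frac12p_i(x)q_i(l,s(x,l)+T)$. These probabilities sum to one by~\eqref{eq:slack}. Given only $(\sigma,t)$, the law of $\iota$ is
\[
\mu_T(i\mid\sigma,t)=\tfrac12\,\bar p_i(\sigma,t)\,\bar q_i(\sigma,t+T).
\]
For $D\in\EE$, we measure the effect of shifting $t$ by $D$ by the squared Hellinger distance
\[
H_T(D)=\E_{\sigma,t}\sum_i\Bigl(\sqrt{\mu_T(i\mid\sigma,t)}-\sqrt{\mu_T(i\mid\sigma,t+D)}\Bigr)^2 .
\]
The next three lemmas show that local shifts have little effect, that the same then holds for pairs of terminals, and that pairs of terminals nevertheless have a constant effect.

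\begin{lemma}[Local shifts]\label{lem:local}
For every set $T$ of three edges, $\sum_v\max_{D\in\EE_v}H_T(D)\le40\ln r$.
\end{lemma}

\begin{proof}
Let $I_v=I(\iota;\xi_v\mid\omega)$ be the conditional mutual information, in nats. The $\xi_v$ are independent given $\omega$, so $\sum_vI_v\le I(\iota;\xi\mid\omega)\le\ln r$. It suffices to prove that $H_T(D)\le40I_v$ for $D\in\EE_v$.

Fix the windows $\omega_{-v}$ of the other vertices. Define a vector-valued function of $\xi_v$ by $g_i(\xi_v)=\Pr[\iota=i\mid\xi_v,\omega_{-v}]^{1/2}$. Conditioning also on $\theta_v$ does not change these probabilities. Let $\E_0$ average over $x_v^{1-l_v}$ and let $\E_1$ average over $l_v$. Both are orthogonal projections for the $L^2$ norm $\|\cdot\|$ with respect to $\xi_v$. Put $V_j=\|g-\E_jg\|^2$.

The Kullback--Leibler divergence of two distributions is at least the squared Euclidean distance of their square roots. Also, the conditional mean of $g$ minimizes the mean squared distance within a window. Therefore
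\[
I_v\ge\tfrac12\,\E_{\omega_{-v}}(V_0+V_1).
\]
The function $\bar g=\E_1g$ depends only on the independent variables $x_v^0$ and $x_v^1$. By the Efron--Stein inequality,
\[
\Var\bar g\le\|\bar g-\E[\bar g\mid x_v^0]\|^2+\|\bar g-\E[\bar g\mid x_v^1]\|^2
=2\|\bar g-\E_0\bar g\|^2\le2\bigl(\sqrt{V_0}+\sqrt{V_1}\bigr)^2 .
\]
Hence $\Var g=V_1+\Var\bar g\le5(V_0+V_1)$, and $\E_{\omega_{-v}}\Var g\le10I_v$.

Let $\xi_v+D$ arise by adding $D$ to both $x_v^0$ and $x_v^1$. This map preserves the uniform law, so
\[
\E\sum_i\bigl(g_i(\xi_v)-g_i(\xi_v+D)\bigr)^2\le4\,\E_{\omega_{-v}}\Var g\le40I_v .
\]
The map fixes $\sigma$ and adds $D$ to $t$. Thus the conditional means of $g_i(\xi_v)^2$ and $g_i(\xi_v+D)^2$ given $(\sigma,t)$ are $\mu_T(i\mid\sigma,t)$ and $\mu_T(i\mid\sigma,t+D)$. By the triangle inequality in $L^2$, applied conditionally on $(\sigma,t)$, the left side above is at least $H_T(D)$.
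\end{proof}

\begin{lemma}[From local to distant shifts]\label{lem:distant}
Let $T\subseteq\TT$ have three edges, and let $D$ be a uniformly random pair of edges of $\TT\setminus T$. Then $\E_DH_T(D)\le160\ln r/(k-3)$.
\end{lemma}

\begin{proof}
The characters of $\EE$ are the maps $t\mapsto(-1)^{|U\cap t|}$, with one set $U\subseteq E$ chosen from each complementary pair. Expand $t\mapsto\sqrt{\mu_T(i\mid\sigma,t)}$ in these characters. Square the coefficient of $U$, sum over $i$ and average over $\sigma$. By Parseval's identity, the resulting weights form a probability distribution on the sets $U$, and
\[
H_T(D)=4\Pr_U\bigl[\,|U\cap D|\text{ is odd}\,\bigr]\qquad\text{for all }D\in\EE .
\]

For a uniform $D\in\EE_v$, the number $|U\cap D|$ is odd with probability $1/2$ if $v\in\partial U$, and it is never odd otherwise. Summing over $v$ and using Lemma~\ref{lem:local} gives $\E|\partial U|\le20\ln r$.

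If $U$ splits a pair of terminals, then one of them lies in the smaller of $\TT\cap U$ and $\TT\setminus U$. By~\eqref{eq:cut}, a random pair from $\TT\setminus T$ is split with probability at most $2|\partial U|/(k-3)$. The bound follows.
\end{proof}

\begin{lemma}[Five edges]\label{lem:five}
For every set $J$ of five edges, the average of $H_{J\setminus D}(D)$ over the ten pairs $D\subseteq J$ is at least $2/5$.
\end{lemma}

\begin{proof}
Put $m_i(\sigma,t)=\bar p_i(\sigma,t)\bar q_i(\sigma,t+J)$. By~\eqref{eq:window}, $\sum_im_i(\sigma,t)=4$. For $T=J\setminus D$, exchanging the two factors $\bar q_i$ gives
\[
\mu_T(i\mid\sigma,t)\,\mu_T(i\mid\sigma,t+D)=\tfrac14\,m_i(\sigma,t)\,m_i(\sigma,t+D).
\]
Therefore
\begin{equation}\label{eq:affinity}
2-H_{J\setminus D}(D)=\E\sum_i\sqrt{m_i(\sigma,t)\,m_i(\sigma,t+D)}
\le\E\sum_im_i(\sigma,t)\,\mathbf 1[m_i(\sigma,t+D)>0].
\end{equation}
Here we applied the inequality of arithmetic and geometric means where both factors are positive, and used the symmetry $t\mapsto t+D$.

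Fix $i,\sigma,t$. Suppose that $m_i(\sigma,t+D)$ and $m_i(\sigma,t+D')$ are positive for disjoint pairs $D,D'\subseteq J$. Then $\bar p_i(\sigma,t+D)\,\bar q_i(\sigma,t+D'+J)>0$. This contradicts~\eqref{eq:window}, because $|D+D'+J|=1$.

So the pairs $D$ with $m_i(\sigma,t+D)>0$ pairwise intersect. They form a star or a triangle, and there are at most four of them. The sum of~\eqref{eq:affinity} over the ten pairs is thus at most $4\cdot4$. The average of $H_{J\setminus D}(D)$ is at least $2-16/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Only the lower bound on $r$ remains. Choose a uniformly random five-element set $J\subseteq\TT$ and a uniformly random pair $D\subseteq J$. Given $T=J\setminus D$, the pair $D$ is uniform in $\TT\setminus T$. Lemmas~\ref{lem:distant} and~\ref{lem:five} give $2/5\le160\ln r/(k-3)$. Hence $\ln r\ge(k-3)/400\ge(\tau-12)/1600$.
\end{proof}

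\section{Extensions}\label{sec:ext}

\subsection{Classes of Graphs}

\begin{corollary}\label{cor:classes}
\leavevmode
\begin{enumerate}
\item If, for every MSO$_2$ formula $\varphi$, the value $\sxc(P_\varphi(G))$ is polynomial in $n$ on a class of graphs, then the class has treewidth $O(\log n)$.
\item There is a class of treewidth $\Theta(\log n)$ on which $\xc(P_\varphi(G))$ is polynomial in $n$ for every MSO$_2$ formula $\varphi$.
\item On a class of oriented graphs, $\xc(P_\psi(G))$ is polynomial in $n$ if and only if the class has treewidth $O(\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first and third statements follow from Theorems~\ref{thm:main} and~\ref{thm:parity}. For the second, let $G$ consist of a bounded-degree expander on $\Theta(\log N)$ vertices and $N$ isolated vertices. The free variables of $\varphi$ have polynomially many assignments on the expander. Fix one of them.

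The MSO type of a disjoint union is determined by the types of its parts, and there are finitely many types of each quantifier rank~\cite[Chapter~7]{Libkin}. So the satisfying completions on the isolated vertices are defined by one of finitely many formulas, which depend only on $\varphi$. Their convex hull has extension complexity $O(N)$ by Theorem~\ref{thm:kkt}. Take the union using Proposition~\ref{prop:glue}.
\end{proof}

\subsection{Correlation Polytopes}

The \emph{correlation polytope} $\COR(H)$ is the convex hull of the vectors with coordinates $\zeta_u$ for $u\in V(H)$ and $\zeta_u\zeta_v$ for $uv\in E(H)$, where $\zeta\in\{0,1\}^{V(H)}$.

\begin{corollary}
Fix $\Delta$, and let $G$ have maximum degree at most $\Delta$. Obtain $H$ by replacing each vertex of $G$ with a clique of size $4^\Delta$ and each edge with a complete bipartite graph. Then $\xc(\COR(H))=2^{\Theta(\tw(H)+\log|V(H)|)}$, with constants depending only on $\Delta$.
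\end{corollary}

\begin{proof}
The upper bound holds for all graphs~\cite{AFHMS}. For the lower bound, orient $G$ and assign the pairs $(x_v^0,x_v^1)\in\EE_v^2$ to distinct vertices of the clique of $v$. The inequalities $\zeta_u\ge0$, and $(\sum_u\zeta_u-1)^2\ge0$ for the sum over a clique, are valid and linear in the coordinates of $\COR(H)$. So there is a face on which each clique has exactly one vertex with $\zeta_u=1$, and this vertex carries a pair.

On this face each $y_e^{ij}$ is a sum of edge coordinates, so the face maps linearly onto $\Pi(G)$. Now use the lower bound for $\Pi(G)$ from Section~\ref{sec:parity}, together with $\tw(H)<4^\Delta(\tw(G)+1)$ and $\dim\COR(H)\ge|V(H)|$.
\end{proof}

\subsection{Open Problems}

We do not prove the conjecture of~\cite{AFHMS} for all graphs. Our two theorems also have different strengths. Theorem~\ref{thm:main} uses plain MSO$_2$ and covers semidefinite formulations, but we do not bound its formula from above by $2^{O(\tau)}n$. Theorem~\ref{thm:parity} is two-sided, but it uses parity and an orientation, and it covers only linear formulations. We do not know whether $\sxc(\Pi(G))\ge2^{\Omega(\tw(G))}$ for every graph.

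\end{document}
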